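\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\prt}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Fractional SDE's observed with a fixed step]
{LAN property and efficient estimation of the drift, scale and Hurst index for fractional SDE's observed with a fixed time step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-linear dissipative SDE with additive fractional noise is sampled $n$ times with a fixed step. The LAN property with the rate $\sqrt n$ is proved jointly for the drift, the noise matrix and the Hurst index, in any dimension and for every $H\in(0,1)$. Under identifiability conditions, the exact maximum likelihood estimator is shown to be asymptotically normal and efficient. The proof combines an integration-by-parts representation of the score with a general condition under which the LAN property is inherited by a partially observed stationary sequence, possibly with long memory.
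\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the solution in $\R^d$ to the equation
\be\label{sde}
dX_t=b_\theta(X_t)\,dt+\sigma_\theta\,dB^{H_\theta}_t,\qquad X_0=x,
\ee
where $B^H$ is a fractional Brownian motion with Hurst index $H\in(0,1)$, and $\theta$ runs over an open set $\Theta\subset\R^p$. We observe $X_h,X_{2h},\dots,X_{nh}$, with $h>0$ fixed and $n\to\infty$. Our purpose is to prove the \emph{local asymptotic normality} (LAN) of this model, and to show that the maximum likelihood estimator (MLE) attains the resulting efficiency bound.

For a non-linear drift, the LAN property is known when the whole path is observed; see Liu, Nualart and Tindel \cite{LNT} for $H>1/2$ and Chiba \cite{Chiba} for $H\in(1/4,1/2)$. There $\sigma$ and $H$ are known, and the likelihood is given by Girsanov's formula. With a linear drift the sample is Gaussian, and the likelihood can be studied by means of Toeplitz matrices, e.g.\ \cite{CGLL}, \cite{CM}. For a non-linear drift and a fixed step, consistent minimum distance estimators were constructed by Panloup, Tindel and Varvenne \cite{PTV} for the drift, and by Haress and Richard \cite{HR} for all the parameters. The error bound of \cite{HR} is, in the regular case, of larger order than $n^{-1/2}$ as soon as $H>1/2$. As far as we know, neither the LAN property nor the limit law of the MLE has been obtained in this setting for any $H\ne1/2$. The sample is neither Gaussian nor Markov, its density is implicit, and no small-time approximation is available. The theory of hidden Markov models \cite{BR}, \cite{DMR} rests on exponential forgetting, whereas the correlations of the fractional noise decay polynomially, and for $H>1/2$ are not summable.

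We start from the idea which Ivanenko and Kulik \cite{IK} used for L\'evy driven SDE's, and which for diffusions goes back to Gobet \cite{Gobet}: one need not estimate an implicit density if the experiment is $L_2$-differentiable and the score is a conditional expectation of an explicit integration-by-parts weight. Our argument has two parts. First, we reveal all the noise except for one Gaussian vector per step, and integrate by parts in these vectors. This gives a Markov experiment, which is treated as in \cite{IK}. Second, we remove the revealed noise. In \cite{IK} each weight is conditioned on two consecutive observations, while here it has to be conditioned on the entire sample. We handle this by a conditional central limit theorem, whose proof needs no rate of forgetting. That LAN may survive a loss of information is a principle due to Le Cam and Yang \cite{LY}.

Section \ref{s21} contains the general result, and Section \ref{s22} the results for equation \eqref{sde}. The three theorems are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

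\section{The main results}

\subsection{LAN property for partially observed stationary sequences}\label{s21}
Let $\tau$ be an invertible, measure preserving and mixing transformation of a probability space $(\Omega,\mc F,\P)$. For a random element $\xi$ we write $\xi_k=\xi\circ\tau^k$. Let $C_k$ (the \emph{cuts}) and $U_k$ (the \emph{cells}) be two such sequences with values in Polish spaces, and let the observation $X_k$ be a fixed function of $C_k$. Put
$$
\mc F_{a,b}=\sigma(C_a,\dots,C_b,U_a,\dots,U_{b-1}),\qquad
\mc W_{a,b}=\mc F_{-\infty,a}\vee\sigma(X_a,\dots,X_b)\vee\mc F_{b,\infty},
$$
$$
\mc X_n=\sigma(X_0,\dots,X_n),\qquad L=\lfloor\sqrt n\rfloor,\qquad \mc W_n=\mc W_{L,n-L},
$$
and assume $\mc F=\mc F_{-\infty,\infty}$. A variable is \emph{local} if it belongs to $L_2(\mc F_{-l,l})$ for some $l$. A sequence $\xi^{(n)}$ is \emph{asymptotically $\mc A_n$-measurable} if it differs from an $\mc A_n$-measurable sequence by terms tending to $0$ in $\P$-probability. For $g\in L_2$ denote
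$$
S_n(g)=\sum_{k=0}^{n-1}g_k,\qquad \|g\|_*=\limsup_{n\to\infty}n^{-1/2}\|S_n(g)\|_2.
$$

The \emph{complete experiment} consists of probability measures $\Lambda_n(u)\P^0$, $u\in\R^p$, each defined for $n$ large enough, where $\P^0\ll\P$ is a fixed probability measure. When only $X_0,\dots,X_n$ are observed, the likelihood ratio is
$$
Z_n(u)=\E^0[\Lambda_n(u)|\mc X_n].
$$
We say that likelihood ratios $Z_n$ have the \emph{LAN property} with the central sequence $\Delta_n$ and the information matrix $\mc I\ge0$ if, under $\P^0$ and whenever $u_n\to u$,
\be\label{lan}
\log Z_n(u_n)-\langle u,\Delta_n\rangle+\tfrac12\langle\mc Iu,u\rangle\to0\ \text{ in probability},\qquad \Delta_n\Rightarrow N(0,\mc I).
\ee

\begin{thm}\label{t1}
Let $g\in L_2$ be $\R^p$-valued, let $S_n=S_n(g)$, and assume that:
\begin{itemize}
\item[1.] $\mc F_{-\infty,0}$ and $\mc F_{0,\infty}$ are conditionally independent given $C_0$.
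\item[2.] $\|g\|_*<\infty$, and $g$ is a $\|\cdot\|_*$-limit of local variables.
\item[3.] $\Lambda_n$ has the LAN property with the central sequence $S_n/\sqrt n$ and an information matrix $\mc I_0$.
\item[4.] There exist probability measures $\Q_n=\rho_n\P$, mutually contiguous with $\P$, and $\sigma$-fields $\mc B_n$ such that
\begin{itemize}
\item[(a)] $\rho_n$ is asymptotically $\mc W_n$-measurable;
\item[(b)] $S_n/\sqrt n$ is asymptotically $\mc B_n$-measurable;
\item[(c)] under $\Q_n$, $\mc B_n$ and $(C_0,C_n)$ are conditionally independent given $\mc X_n$.
\end{itemize}
\end{itemize}
Then $Z_n$ has the LAN property with $\Delta_n=n^{-1/2}\E[S_n|\mc X_n]$ and an information matrix $\mc I\le\mc I_0$.
\end{thm}

\begin{rem}
Condition 4 cannot be dropped. Let $\epsilon_k$ be i.i.d.\ Bernoulli variables with the parameter $1/2+u/\sqrt n$, let $C_k=(\epsilon_{k-1},\epsilon_k)$ and $X_k=|\epsilon_k-\epsilon_{k-1}|$. Conditions 1--3 hold, but $Z_n(u)$ behaves like $e^{-\mc I_0u^2/2}\cosh(uS_n/\sqrt n)$. This sequence is a known counterexample in filtering theory, see \cite[Example 1.1]{TvH}. Condition 4 plays the role which nondegeneracy of the observations plays there.
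\end{rem}

\subsection{LAN property and the MLE for fractional SDE's}\label{s22}
The coefficients in \eqref{sde} are subject to the following conditions, with the bounds locally uniform in $\theta$.

\textbf{A.} (i) The index $H_\theta\in(0,1)$ and the symmetric positive definite matrix $\sigma_\theta$ are $C^1$-functions of $\theta$.

(ii) The derivatives $\prt_x^\nu b$ and $\prt_x^\nu\prt_\theta b$ are continuous in $(\theta,x)$ for all multi-indices $\nu$, and are bounded for $|\nu|\ge1$.

(iii) For some $\kappa>0$, $\langle\nabla b_\theta(x)y,y\rangle\le-\kappa|y|^2$ for all $x,y\in\R^d$.

The contraction condition (iii) is the one used in \cite{LNT}, \cite{Chiba}, \cite{HR}. Let $\P^\theta_{x,n}$ be the law of $(X_h,\dots,X_{nh})$. Fix $\theta_0\in\Theta$ and put
$$
Z_n(u)=d\P_{x,n}^{\theta_0+u/\sqrt n}\big/d\P^{\theta_0}_{x,n}.
$$

\begin{thm}\label{t2}
Under condition \textbf{A}, for every $h>0$ and $x\in\R^d$ the ratios $Z_n$ have the LAN property \eqref{lan} under $\P^{\theta_0}_{x,n}$, with a matrix $\mc I=\mc I_h(\theta_0)$ that does not depend on $x$.
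\end{thm}

To make $\mc I$ invertible, one needs the parameter to be identifiable. Let $\mc T$ be the class of path functionals $F=f(X_{t_1},\dots,X_{t_m})$, where $f$ is smooth and all its derivatives have polynomial growth. Let $\mc T_h$ be the subclass with all $t_i\in h\mathbb Z$. For $a\in\R^d$, denote by $m_F(\theta,a)$ the mean of $F$ for the stationary solution to \eqref{sde} with the drift $b_\theta+a$.

\textbf{B.} Let $v\in\R^p$ and $a\in\R^d$, with $a=0$ in the case $H_{\theta_0}<1/2$. If
\be\label{flat}
\frac{d}{d\eps}\,m_F(\theta_0+\eps v,\eps a)\Big|_{\eps=0}=0
\ee
for all $F\in\mc T_h$, then $v=0$.

\begin{thm}\label{t3}
Under conditions \textbf{A} and \textbf{B}, the matrix $\mc I$ is positive definite. Let $K\subset\Theta$ be a compact box with $\theta_0$ in its interior, such that no other $\theta\in K$ gives the same stationary law of $(X_{kh})$ as $\theta_0$; every sufficiently small box has this property. Then any MLE $\hat\theta_n$ over $K$ satisfies, under $\P^{\theta_0}_{x,n}$,
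$$
\sqrt n(\hat\theta_n-\theta_0)-\mc I^{-1}\Delta_n\to0\ \text{ in probability},\qquad
\sqrt n(\hat\theta_n-\theta_0)\Rightarrow N(0,\mc I^{-1}),
$$
with convergence of all moments.
\end{thm}

By Le Cam's third lemma, $\hat\theta_n$ is therefore regular at $\theta_0$ and attains the bound of H\'ajek's convolution theorem. For all steps below a threshold, condition \textbf{B} can be read off the coefficients.

\begin{prop}\label{p1}
Let \textbf{A} hold. Assume that there is no $v\ne0$ such that, at $\theta_0$, $\prt_vH=0$, $\prt_v\sigma=0$, and the function $\prt_vb$ is identically zero (if $H_{\theta_0}<1/2$) or constant (if $H_{\theta_0}\ge1/2$). Then there is $h_0>0$ such that \textbf{B} holds for every $h<h_0$.
\end{prop}

\begin{rem}
Thus the rate $\sqrt n$ is attained for every $H$, including $H>3/4$. For $H>1/2$ constant perturbations of the drift have to be excluded: already the mean of a fractional Ornstein--Uhlenbeck process can be estimated only with the rate $n^{1-H}$. For a large step, \textbf{B} remains a hypothesis in Theorem \ref{t3}; Theorem \ref{t2} does not use it. The matrix $\mc I$ is obtained as a limit (Lemma \ref{l1}), and we have no closed formula for it.
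\end{rem}

\section{Proof of Theorem \ref{t1}}\label{s3}

We first treat the case where the two extreme cuts are added to the sample, and then show that they are not needed. Denote
$$
D_n=n^{-1/2}\E[S_n|C_0,\mc X_n,C_n].
$$

\begin{lem}\label{l1}
The covariance matrix of $S_n/\sqrt n-D_n$ has a limit $V$, and for every $u$
\be\label{cclt}
\E\big[e^{i\langle u,S_n/\sqrt n-D_n\rangle}\big|\mc W_n\big]\to e^{-\langle Vu,u\rangle/2}\quad\text{in }L_1(\P).
\ee
\end{lem}

\begin{proof}
Replacing $g$ by $\langle u,g\rangle$, we may take $p=1$ and $u=1$. If $g$ is replaced by $g'$, then $S_n/\sqrt n-D_n$ changes by at most $\|g-g'\|_*+o(1)$ in $L_2$. By condition 2 we may therefore assume that $g$ is local and, after a shift, that it is $\mc F_{0,l}$-measurable. Put
$$
R_{a,b}=\sum_{k\in\mathbb Z}\big(g_k-\E[g_k|\mc W_{a,b}]\big),\qquad v(n)=\E R_{0,n}^2;
$$
only the terms with $a-l<k<b$ can be non-zero. By condition 1, the conditional law of $\mc F_{a,b}$ given $\mc W_{a,b}$ depends only on $C_a,X_a,\dots,X_b,C_b$. Hence $S_n-\sqrt nD_n-R_{0,n}$ is bounded in $L_2$. In particular, $v(n)=O(n)$.

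Fix $m$, and place in $[L,n-L]$ as many blocks $[a_j,a_j+m]$ as possible, with gaps of length $l$ between them. Their number is $N\sim n/(m+l)$. Let $\mc G$ be generated by all the $X_k$ and by the $\mc F_{a,b}$ for the closed intervals $[a,b]$ complementary to the blocks, the two half-lines included. Then $\mc W_{0,n}\subset\mc W_n\subset\mc G$. By condition 1 the blocks are conditionally independent given $\mc G$, and the $j$-th block has the same conditional law given $\mc G$ as given $\mc W_{a_j,a_j+m}$. Every interval $[k,k+l]$ meets the interior of at most one block. Therefore
$$
R_{0,n}-\E[R_{0,n}|\mc G]=\sum_{j=1}^NR_{a_j,a_j+m}=:R',
$$
and given $\mc G$ the summands are independent and centered. It follows that
\be\label{pyth}
\E(R_{0,n}-R')^2=v(n)-Nv(m).
\ee
Thus $\liminf_nv(n)/n\ge v(m)/(m+l)$ for every $m$, and the limit $V=\lim v(n)/n$ exists.

The conditional variances of the summands of $R'$ are the shifts of one integrable variable by consecutive powers of $\tau^{m+l}$. By the mean ergodic theorem, their average tends to $v(m)$ in $L_1$. The conditional Lindeberg sum tends to zero in $L_1$, since the summands are identically distributed. By Lindeberg's theorem,
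$$
\E[e^{iR'/\sqrt n}|\mc G]\to\exp\big(-v(m)/(2m+2l)\big)\quad\text{in }L_1.
$$
By \eqref{pyth}, $n^{-1}\E(R_{0,n}-R')^2\to V-v(m)/(m+l)$. It remains to condition on $\mc W_n$ and to let $m\to\infty$.
\end{proof}

Relation \eqref{cclt} is stable under the following changes of measure:
\be\label{tilt}
\begin{gathered}
\text{\eqref{cclt} holds under $\rho_n\P$, provided the densities $\rho_n$ are}\\
\text{uniformly integrable and asymptotically $\mc W_n$-measurable.}
\end{gathered}
\ee
Indeed, let $\xi^{(n)}$ be the difference of the two exponentials in \eqref{cclt}. We have to show that $\E[\rho_n\xi^{(n)}A]\to0$ uniformly over $\mc W_n$-measurable $A$ with $|A|\le1$. Up to an arbitrarily small error in $L_1$, the $\rho_n$ can be replaced by uniformly bounded $\mc W_n$-measurable variables, and then \eqref{cclt} applies.

\begin{lem}\label{l2}
$D_n-\Delta_n\to0$ in $L_1(\P)$.
\end{lem}

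\begin{proof}
The densities in condition 4 are uniformly integrable by contiguity. By 4(a) and \eqref{tilt},
$$
\E_{\Q_n}\big[e^{i\langle u,S_n\rangle/\sqrt n}\big|C_0,\mc X_n,C_n\big]-e^{i\langle u,D_n\rangle-\langle Vu,u\rangle/2}\to0\quad\text{in }L_1(\Q_n).
$$
By 4(b) and contiguity, $S_n/\sqrt n$ may be replaced here by a $\mc B_n$-measurable variable. By 4(c) the first term then becomes $\mc X_n$-measurable. Using contiguity in the other direction, we find that $e^{i\langle u,D_n\rangle}$ is asymptotically $\mc X_n$-measurable for every $u$.

Let $D_n'$ be a conditionally independent copy of $D_n$ given $\mc X_n$, under $\P$. We have shown that $\E e^{i\langle u,D_n-D_n'\rangle}\to1$, so that $D_n-D_n'\to0$ in probability. This difference is bounded in $L_2$, hence it tends to zero in $L_1$. Since $\Delta_n=\E[D_n|\mc X_n]$, Jensen's inequality completes the proof.
\end{proof}

We can now finish the proof of the theorem. By martingale convergence, the fixed density $d\P^0/d\P$ is asymptotically $\mc F_{-\infty,L}$-measurable. Hence by \eqref{tilt} and Lemma \ref{l2},
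\be\label{cclt0}
\E^0\big[e^{i\langle u,S_n/\sqrt n-\Delta_n\rangle}\big|\mc X_n\big]\to e^{-\langle Vu,u\rangle/2}\quad\text{in }L_1(\P^0).
\ee
Multiplying by $e^{i\langle u,\Delta_n\rangle}$, taking expectations and using condition 3, we get $\Delta_n\Rightarrow N(0,\mc I)$ with $\mc I=\mc I_0-V$.

By \eqref{cclt0}, the conditional law of $S_n/\sqrt n-\Delta_n$ given $\mc X_n$ converges weakly, in $\P^0$-probability, to $N(0,V)$. The function $y\mapsto e^y\wedge M$ is bounded and Lipschitz. Therefore condition 3 yields
$$
\E^0[\Lambda_n(u_n)\wedge M|\mc X_n]-\int\Big(e^{\langle u,\Delta_n+y\rangle-\langle\mc I_0u,u\rangle/2}\wedge M\Big)N(0,V)(dy)\to0
$$
in probability. The variables $\Lambda_n(u_n)$ are uniformly integrable, because they are non-negative, have mean one, and converge in law to a variable with mean one. As $\Delta_n$ is tight, we may let $M\to\infty$. We obtain $Z_n(u_n)-e^{\langle u,\Delta_n\rangle-\langle\mc Iu,u\rangle/2}\to0$ in probability, which gives \eqref{lan}. \qed

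\section{Proof of Theorem \ref{t2}}\label{s4}

A linear change of time replaces $(b,\sigma)$ by $(hb,h^H\sigma)$ and preserves \textbf{A} and \textbf{B}, so we take $h=1$. The parameter is omitted when it equals $\theta_0$. All the Gaussian noises below have $d$ i.i.d.\ components, and linear constructions are made componentwise.

We shall verify the conditions of Theorem \ref{t1}. Contiguity will be checked in the following way. Positive densities $\rho_n$ define measures mutually contiguous with the reference ones if $\rho_n$ is uniformly integrable and $1/\rho_n$ is tight. By truncation, this is so if for some $\sigma$-fields $\mc A_n$
\be\label{cont}
\E[\rho_n|\mc A_n]=1\quad\text{and}\quad\E[\rho_n^2+\rho_n^{-1}|\mc A_n]\text{ is tight}.
\ee

\subsection{The noise and the stationary solution}\label{s41}
Let $\II$ be the set of open intervals $I=(I_-,I_+)$, with the Lebesgue measure $dI=dI_-dI_+$, and let $\II_k=\{I:k\in I\}$. Fix a non-zero $\psi\ge0$ in $C_c^\infty(0,1)$ and put $\psi_I(t)=\psi((t-I_-)/|I|)$. Given a white noise $W$ on $\II$, define
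\be\label{rep}
B^H_t=c_H\int_\II|I|^{H-1}\big(\psi_I(t)-\psi_I(0)\big)W(dI).
\ee
This is a Gaussian version of the micropulse representation \cite{CGM}. The variance is at most $C\int_0^\infty r^{2H-1}(1\wedge t^2r^{-2})dr<\infty$. The process is $H$-self-similar and has stationary increments, so it is a standard fractional Brownian motion for a proper $c_H>0$. Differentiation in $H$ only brings in powers of $\log|I|$. By Kolmogorov's criterion, $H\mapsto B^H$ is smooth with values in $C[0,1]$, and the derivatives have all moments, locally uniformly in $H$. The transformation $\tau$ will be the unit time shift of $W$ and of the auxiliary white noises introduced later. It is a Bernoulli shift, hence mixing of all orders.

From now on $X$ denotes the stationary solution on the whole line. It is the pathwise limit of solutions started in the remote past, $X_t$ is a function of the increments of $B$ before $t$, and $X_t$ has all moments; see \cite{GKN}. By \textbf{A}(iii), two solutions with the same noise approach each other at the rate $e^{-\kappa t}$, and the fundamental matrix $J(t,s)$ of $\dot y=\nabla b(X_t)y$ satisfies $|J(t,s)|\le e^{-\kappa(t-s)}$.

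The derivatives $\prt_a^\nu X$ and $\prt_\theta\prt_a^\nu X$ solve linear equations with this fundamental matrix. Hence they are stationary, have all moments, and are continuous in $(t,\theta)$ in every $L_q$. In particular, $\prt_a^\nu m_F$ is of class $C^1$ in $\theta$. The matrix $\Gamma=\E\,\prt_aX_0$ is invertible. Indeed, $y_t=(\prt_aX_t)a$ is a stationary solution to $\dot y=\nabla b(X_t)y+a$, and $\frac d{dt}\E|y_t|^2=0$ gives
$$
\langle\Gamma a,a\rangle\ge\kappa\E|y_0|^2>0,\qquad a\neq 0.
$$

Likewise, the Malliavin derivative with respect to $B$ is $D_sX_t=J(t,s)\sigma1_{s\le t}$. For $j\ge2$, $D^jX_t$ is the integral of $J(t,\cdot)$ against products of bounded derivatives of $b$ and of Malliavin derivatives of lower orders. By induction,
\be\label{mall}
|D^j_{s_1,\dots,s_j}X_t|\le C_je^{-c_j(t-\min s_i)}1_{\max s_i\le t},\qquad c_j>0.
\ee

\begin{lem}\label{l3}
Let $F\in\mc T$, $q\ge2$, and $T_n=S_n(F-\E F)$.

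{\rm(i)} If $H\le1/2$, then $\|T_n\|_q^2\le Cn$.

{\rm(ii)} If $H>1/2$, $Q\ge1$, and $\prt_a^\nu m_F(\theta,0)=0$ for $1\le|\nu|<Q$, then
$$
\|T_n\|_q^2\le Cn\sum_{k=1}^nk^{Q(2H-2)}.
$$
The same bound holds, with $Q=2$, for $F=B_1-B_0-(\Gamma\sigma)^{-1}X_0$.

The constants are uniform for $\theta$ in a compact set and $F$ in a bounded subset of a finite-dimensional subspace of $\mc T$.
\end{lem}

\begin{proof}
We use two standard facts \cite[Chapter 1]{Nualart}. All $L_q$-norms are equivalent on a fixed Wiener chaos. The part of $T_n$ in the chaoses of orders $\ge Q$ has $L_q$-norm at most $C\|\,|D^QT_n|\,\|_q$, where $|\cdot|$ is the Hilbert norm associated with $B$.

(i) Put $\phi(s)=D_sT_n$. The supremum and the variation of $\phi$ on $[j,j+1]$ do not exceed $N_j=C\sum_{k=0}^{n-1}e^{-\kappa|k-j|}|\nabla f|\circ\tau^k$. Hence
$$
\int|\phi(s+r)-\phi(s)|^2ds\le C(|r|\wedge1)\sum_jN_j^2.
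$$
For $H<1/2$ the squared Hilbert norm of $\phi$ is the integral of the left hand side against $\frac12H(1-2H)|r|^{2H-2}dr$. For $H=1/2$ it is $\int|\phi|^2ds$. In both cases it is at most $C\sum_{k=0}^{n-1}|\nabla f|^2\circ\tau^k$, with $C$ bounded as $H\uparrow1/2$.

(ii) Now the scalar product has the positive kernel $H(2H-1)|r|^{2H-2}$, whose integral over $[-1,1]$ is at most $2$. By \eqref{mall}, $\|D^j_sF\|_q\le Ce^{-c|s|}$ for $s\in\R^j$. Minkowski's inequality gives
$$
\big\|\,|D^QT_n|\,\big\|_q^2\le C\sum_{0\le k,l<n}(1+|k-l|)^{Q(2H-2)}.
$$
Let $1\le j<Q$. The $j$-th chaos component of $F$ has the exponentially decaying kernel $f_j=\E D^jF/j!$. Adding $a$ to the drift is the same as adding $\sigma^{-1}a$ to $\dot B$, so the hypothesis means that $\int_{\R^j}f_j\,ds=0$. For the special $F$ in the statement, this equality with $j=1$ follows from the definition of $\Gamma$. The covariance of this component with its shift by $k$ is
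$$
j!\,\big(H(2H-1)\big)^j\iint\langle f_j(s),f_j(t)\rangle\prod_{i=1}^j|k+t_i-s_i|^{2H-2}\,ds\,dt.
$$
For $|s|,|t|\le k/4$ the product equals $k^{j(2H-2)}(1+O((|s|+|t|)/k))$, and the remaining region makes an exponentially small contribution. The main term cancels, and the covariance is $O(k^{j(2H-2)-1})$. This is summable, so each of these components contributes $O(\sqrt n)$ to $\|T_n\|_q$.
\end{proof}

\subsection{The complete experiment}\label{s42}
Let $K_1=\sup|\nabla b_\theta|$, the supremum being taken over $x$ and over the compact set of parameters under consideration. Put $\delta=1\wedge\kappa/(2K_1^2)$. Choose a compact subset of $\II$ of positive measure, consisting of intervals whose closures lie in $(1-\delta,1)$. Let $f_0$ be its indicator, normalized in $L_2(\II)$, and let $f_k$ be the translate of $f_0$ by $k$. The vectors $\eta_k=W(f_k)$ are i.i.d.\ standard normal and independent of $W^\circ=W-\sum_k\eta_kf_k$. By \eqref{rep},
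$$
\sigma_\theta\big(B^{H_\theta}_{k+t}-B^{H_\theta}_k\big)=w^\theta_k(t)+\sigma_\theta\eta_ke_\theta(t),\qquad t\in[0,1],
$$
where $w_k^\theta$ is a function of $W^\circ$, and $e_\theta\ge0$ is a non-zero function from $C_c^\infty(1-\delta,1)$. For $w\in C[0,1]$ with $w(0)=0$, let $\Phi_\theta(x,w,z)$ be the value at time $1$ of the solution to
$$
y_t=x+\int_0^tb_\theta(y_s)ds+w(t)+\sigma_\theta ze_\theta(t).
$$
Thus $X_{k+1}=\Phi(X_k,w_k,\eta_k)$.

\begin{lem}\label{l4}
The map $z\mapsto\Phi_\theta(x,w,z)$ is a diffeomorphism of $\R^d$. The matrices $\prt_z\Phi$ and $(\prt_z\Phi)^{-1}$ are uniformly bounded, and $\Phi$, $\prt_z\Phi$ are uniformly Lipschitz in $(w,z)$.
\end{lem}

\begin{proof}
Let $J$ be the fundamental matrix along $y$. Since $e(0)=e(1)=0$,
$$
\prt_z\Phi\,\sigma^{-1}=\int_0^1J(1,s)\dot e(s)ds=\int_0^1J(1,s)\nabla b(y_s)e(s)ds.
$$
On the support of $e$ we have $|J(1,s)-\mathrm{Id}|\le K_1\delta$. The symmetric part of the above matrix is therefore at most $-\frac\kappa2\int e\,ds$. So $-\Phi$ is a smooth strongly monotone function of $\sigma z$, and hence a diffeomorphism with a Lipschitz inverse. The other claims follow from Gronwall's lemma and \textbf{A}(ii).
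\end{proof}

Consequently, given $W^\circ$, the sample is a Markov chain with positive bounded transition densities
$$
p_\theta(x,y;w_k^\theta)=\varphi(z)/|\det\prt_z\Phi_\theta(x,w^\theta_k,z)|,\qquad y=\Phi_\theta(x,w_k^\theta,z),
$$
where $\varphi$ is the standard normal density. They are of class $C^1$ in $\theta$. Gaussian integration by parts gives
\be\label{score}
\prt_{\theta_i}\log p_\theta=\langle\mathsf u_i,z\rangle-\mathrm{div}_z\mathsf u_i,\qquad \mathsf u_i=(\prt_z\Phi)^{-1}\prt_{\theta_i}\Phi,
\ee
where the derivatives in $\theta$ include the dependence through $w_k^\theta$. By Lemma \ref{l4} and Gronwall's lemma,
\be\label{sbound}
|\prt_\theta\log p_\theta|\le C(1+|x|+|z|+M_k)^2,\qquad M_k=\sup_\theta\big(\|w_k^\theta\|_\infty+\|\prt_\theta w_k^\theta\|_\infty\big),
\ee
and $M_k$ has all moments.

Let $g$ be the score \eqref{score} of the step from $X_0$ to $X_1$ at $\theta_0$, and let $\mc I_0=\E gg^\top$. It is convenient to put the initial point $x$ at time $-1$. Accordingly, with $\theta=\theta_0+u/\sqrt n$, define
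$$
\frac{d\P^0}{d\P}=\frac{p(x,X_0;w_{-1})}{p(X_{-1},X_0;w_{-1})},\qquad
\Lambda_n(u)=\frac{p_\theta(x,X_0;w^\theta_{-1})}{p(x,X_0;w_{-1})}\prod_{k=0}^{n-1}\frac{p_\theta(X_k,X_{k+1};w_k^\theta)}{p(X_k,X_{k+1};w_k)}.
$$
Under $\Lambda_n(u)\P^0$ the vector $(X_0,\dots,X_n)$ has the law $\P^\theta_{x,n+1}$. The difference between $n$ and $n+1$ is immaterial, since \eqref{lan} allows $u_n\to u$.

\begin{lem}\label{l5}
Condition 3 of Theorem \ref{t1} holds.
\end{lem}

\begin{proof}
This is Le Cam's argument, in the form given to it in \cite[Section 3]{IK}. Let $\E_k$ be the conditional expectation given $W^\circ$ and $\eta_j$, $j<k$; then $\E_kg_k=0$. Write the $k$-th factor of the product in $\Lambda_n(u_n)$ as $(1+\zeta_{nk})^2$, and put $z_{nk}=\langle u,g_k\rangle/(2\sqrt n)$.

By \eqref{sbound}, the Fisher information of one step is finite and continuous in $\theta$. Since $\sqrt{p_\theta}$ is pointwise $C^1$, it is differentiable in $L_2(dy)$ \cite[Lemma 7.6]{vdV}. The difference quotients are dominated in $L_2(dy)$ by $C(1+|x|+M_k)^2$, whence
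\be\label{dqm}
\sum_{k=0}^{n-1}\E(\zeta_{nk}-z_{nk})^2=n\,\E(\zeta_{n0}-z_{n0})^2\to0.
\ee
By \eqref{dqm} and the ergodic theorem, $\max_k|\zeta_{nk}|\to0$, and both $\sum\zeta_{nk}^2$ and $\sum\E_k\zeta_{nk}^2$ tend to $\langle\mc I_0u,u\rangle/4$ in probability. Next, $2\E_k\zeta_{nk}=-\E_k\zeta_{nk}^2$, and the martingale sum $\sum(\zeta_{nk}-\E_k\zeta_{nk}-z_{nk})$ tends to $0$ in $L_2$ by \eqref{dqm}. Taylor's formula gives
$$
2\sum_k\log(1+\zeta_{nk})=\langle u,S_n\rangle/\sqrt n-\tfrac12\langle\mc I_0u,u\rangle+o(1)
$$
in $\P$-probability, hence in $\P^0$-probability. The first factor of $\Lambda_n$ tends to $1$. Finally, the $g_k$, $k\ge0$, remain martingale differences under $\P^0$, with the same conditional laws. By the pointwise ergodic theorem, they satisfy the conditions of the martingale central limit theorem with the covariance $\mc I_0$.
\end{proof}

The components of $g$ belong to the space of those $G\in L_2(\sigma(W^\circ,\eta_j,j\le0))$ for which $\E_0G=0$. On this space $\|G\|_*=\|G\|_2$. By the Hermite expansion, they are $\|\cdot\|_*$-limits of linear combinations of Wick products
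\be\label{wick}
{:}\,\xi^1\xi^2\cdots\xi^q\,{:}\,,\qquad q\ge1.
\ee
Here $\xi^1$ is a component of $\eta_0$. Every other factor is a component of some $\eta_j$, or of some $W(f)$ with $f$ orthogonal to all the $f_k$ and having bounded support in $\II$.

It remains to construct the cuts and to check conditions 1, 2 and 4. The construction depends on the true value $H=H_{\theta_0}$, but not on $x$; hence $\mc I=\mc I_0-V$ does not depend on $x$.

\subsection{The case $H<1/2$}
Let $C_k$ consist of $X_k$ and the restriction of $W$ to $\II_k$. Let $U_k$ be the restriction of $W$ to the intervals contained in $(k,k+1)$. The $\sigma$-field $\mc F_{0,\infty}$ is generated by $C_0$ and by $W$ on the intervals contained in $(0,\infty)$, and this part of $W$ is independent of $\mc F_{-\infty,0}$. So condition 1 holds. The products \eqref{wick} are local, which gives condition 2.

To obtain $\Q_n$, we delete from the noise the contribution of $\II_0\cup\II_n$. Let $\mathsf m(t)$ be the corresponding part of the integral \eqref{rep}, and for $0\le k<n$ put
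$$
\tilde w_k(t)=w_k(t)-\sigma\big(\mathsf m(k+t)-\mathsf m(k)\big),\qquad\mu_k=\|w_k-\tilde w_k\|_\infty.
$$
The paths $\tilde w_k$ depend only on the restriction $W^\circ_{\rm int}$ of $W^\circ$ to the intervals contained in $(0,n)$. Since $\int_{I\ni0,t}|I|^{2H-4}dI\le Ct^{2H-2}$, we have $\E|\dot{\mathsf m}(t)|^2\le C(t\wedge(n-t))^{2H-2}$. Therefore
\be\label{mu}
\|\mu_k\|_q\le C_q\big((k+1)\wedge(n-k)\big)^{H-1};
\ee
for $k=0$ and $k=n-1$ one uses instead that $\mathsf m$ is a conditional expectation of $B$. As $H<1/2$, it follows that
\be\label{musum}
\sup_n\E\sum_{k=0}^{n-1}\mu_k^2<\infty,\qquad\E\sum_{k=L}^{n-L-1}\mu_k^2\to0.
\ee

Define
$$
\rho_n=\prod_{k=0}^{n-1}r_{nk},\qquad r_{nk}=\frac{p(X_k,X_{k+1};\tilde w_k)}{p(X_k,X_{k+1};w_k)},
$$
and define $\tilde\eta_k$ by $X_{k+1}=\Phi(X_k,\tilde w_k,\tilde\eta_k)$. By Lemma \ref{l4},
$$
|\tilde\eta_k-\eta_k|\le C\mu_k,\qquad|\log r_{nk}|\le C\mu_k(1+|\eta_k|+\mu_k).
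$$
Since $\E_kr_{nk}=1$, we have $\E_kr_{nk}^2=1+\E_k(r_{nk}-1)^2$ and $\E_kr_{nk}^{-1}=1+\E_k[(r_{nk}-1)^2/r_{nk}]$. Both are at most $1+C\mu_k^2e^{C\mu_k^2}\le e^{2C\mu_k^2}$. Successive conditioning and the first bound in \eqref{musum} give \eqref{cont} with $\mc A_n=\sigma(W^\circ)$. By the second bound, the product of the $r_{nk}$ over $L\le k<n-L$ has conditional variance tending to zero in probability, and so this product tends to $1$. The other factors are $\mc W_n$-measurable. This proves 4(a).

Put $\mc B_n=\sigma(W^\circ_{\rm int},\tilde\eta_0,\dots,\tilde\eta_{n-1})$. If $G$ is a product \eqref{wick}, then $S_n(G)$ becomes $\mc B_n$-measurable after we drop a bounded number of terms and replace each $\eta_k$ by $\tilde\eta_k$. By \eqref{mu} and H\"older's inequality, the error is $O(n^H)=o(\sqrt n)$ in $L_1$. Approximating $g$ we get 4(b).

Under $\Q_n$, the $\tilde\eta_k$ are i.i.d.\ and independent of $(W^\circ,X_0)$, and the law of this pair is unchanged. So $\mc B_n$ is independent of the pair formed by $X_0$ and the restriction of $W$ to $\II_0\cup\II_n$. Since $\mc X_n\subset\mc B_n\vee\sigma(X_0)$, this implies 4(c).

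\subsection{The case $H\ge1/2$}
Now \eqref{musum} fails, and we use other cuts. They will be noisy measurements of $B$, so we first separate $B$ from the rest of $W$.

Let $\Pi$ be the orthogonal projection of $L_2(\II)$ onto the closed span of the kernels in \eqref{rep}. Take an independent copy $W'$ of $W$ and put $\tilde W(f)=W(f-\Pi f)+W'(\Pi f)$. Then $\tilde W$ is a white noise independent of $B$, and
\be\label{split}
W(f)=W(\Pi f)+\tilde W(f)-\tilde W(\Pi f),
\ee
so that $W$ is a function of $(B,\tilde W)$. Let $U_k$ consist of the increments of $B$ on $[k,k+1]$ and the restriction of $\tilde W$ to $\{I:I_-\in[k,k+1)\}$.

\begin{lem}\label{l6}
The score $g$ is a $\|\cdot\|_*$-limit of square integrable functions of finitely many $U_k$. In particular, condition 2 holds.
\end{lem}

\begin{proof}
For a linear functional $\xi$ of $(B,\tilde W)$, let $s(\xi)$ be the least constant such that $\|\sum c_k\xi_k\|_2^2\le s(\xi)^2\sum c_k^2$ for all finite sequences $(c_k)$. Up to a constant factor, $s(\xi)^2$ is the supremum of the spectral density of $(\xi_k)$. The defining inequality extends to coefficients in a Hilbert space, and symmetrization of tensors is a contraction. Hence
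\be\label{wb}
\|{:}\,\xi^1\cdots\xi^q\,{:}\|_*\le\sqrt{q!}\;s(\xi^1)\|\xi^2\|_2\cdots\|\xi^q\|_2.
\ee
The spectral density for $\xi=\int F'dB$ is a multiple of $\sum_j|\omega+2\pi j|^{3-2H}|\hat F(\omega+2\pi j)|^2$. Therefore
\be\label{sF}
s\Big(\int F'dB\Big)\le C\big(\|F\|_{L_1}+\|F''\|_{L_1}\big).
\ee
Call $\xi$ \emph{simple} if it is a sum of components of variables $\int F'dB$ with $F\in C_c^\infty$, and of variables $\tilde W(f)$ with $f$ of bounded support. Simple variables depend on finitely many cells, have $s(\xi)<\infty$, and are $L_2$-dense among the linear functionals of $(B,\tilde W)$.

Consider a product \eqref{wick} with $q\ge2$. Since $s(\xi^1)=1$, by \eqref{wb} we can replace $\xi^2,\dots,\xi^q$ by simple variables, with an arbitrarily small error. After that $s(\xi^2)<\infty$, and \eqref{wb} with the first two factors interchanged allows us to replace $\xi^1$ as well.

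For $q=1$ we have to approximate $\eta_0=W(f_0)$, and we use \eqref{split}. The term $\tilde W(f_0)$ is simple. The covariance of $\eta_0$ and $B_t$ is $e(t)$, whence $W(\Pi f_0)=\int F'dB$ with $\hat F(\omega)=c|\omega|^{2H-1}\hat e(\omega)$. So $F$ is a fractional Laplacian of $e$ (a multiple of $e$ if $H=1/2$), and $F,F',F''$ are integrable. By \eqref{sF} we may replace $F$ by a function from $C_c^\infty$.

The same replacement can be made in $\tilde W(\Pi f_0)=\int F'd\tilde B$, where $\tilde B$ is built from $\tilde W$ by \eqref{rep}. For $F\in C_c^\infty$, the kernel of this integral with respect to $\tilde W$ is $-c_H|I|^{H-1}\int F\psi_I''dt=O(|I|^{H-3})$, and it vanishes unless $I$ meets the support of $F$. The intervals with $r\le|I|<2r$, $r\geq 1$, thus contribute a variable of variance $O(r^{2H-4})$ whose shifts are $O(r)$-dependent. For it $s^2=O(r^{2H-3})$. Summing over dyadic $r$, we see that long intervals may be discarded, and what remains is simple.
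\end{proof}

If $H=1/2$, take $C_k=X_k$. The cells are independent, so condition 1 holds. Condition 4 holds with $\rho_n=1$ and $\mc B_n=\mc F$. In the rest of the section $H>1/2$ and $\alpha=H-1/2$.

For a path $y$ put
$$
\Psi y(I)=\lambda|I|^{-H-1}\big(y(I_+)-y(I_-)\big),
$$
where $\lambda>0$ is chosen in the next lemma. Let $\gamma$ be one more independent white noise, on $\bigcup_k\II_k$, and consider the field
$$
\Xi(dI)=\Psi B(I)\,dI+\gamma(dI).
$$
The cut $C_k$ consists of $X_k$ and the restriction $\Xi_k$ of $\Xi$ to $\II_k$. As in the Hubbard--Stratonovich transformation, the auxiliary field serves to cancel an interaction.

\begin{lem}\label{l7}
For a proper $\lambda$, condition 1 holds both for the cuts $\Xi_k$ and for the cuts $C_k$.
\end{lem}

\begin{proof}
Identify a Cameron--Martin path of $B$ with its derivative $f$. The Cameron--Martin space $\mc H$ is then the homogeneous Sobolev space of order $\alpha\in(0,1/2)$, with
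$$
\|f\|_{\mc H}^2=\frac A2\iint\frac{(f(t)-f(s))^2}{|t-s|^{2H}}\,ds\,dt,\qquad A>0.
$$
Recall that for such $\alpha$ the set $C_c^\infty(\R\setminus\{0\})$ is dense in $\mc H$, and Hardy's inequality $\int f^2|t|^{-2\alpha}dt\le C\|f\|_{\mc H}^2$ holds. Since
$$
\|\Psi f\|^2_{L_2(\II_0)}\le\lambda^2\int_{\II_0}|I|^{-2H-1}\int_If^2dt\,dI=C\int f^2|t|^{-2\alpha}dt,
$$
the operator $\Psi:\mc H\to L_2(\II_0)$ is bounded. Given $\Xi_0$, the process $B$ is Gaussian with the covariance operator $(\mathrm{Id}+\Psi^*\Psi)^{-1}$ on $\mc H$. In other words, its Cameron--Martin space is $\mc H$ with the scalar product $\langle f,f'\rangle_{\mc H}+\langle\Psi f,\Psi f'\rangle_{L_2(\II_0)}$.

Let $f_-\in C_c^\infty(-\infty,0)$, $f_+\in C_c^\infty(0,\infty)$, and $N=\iint f_-(s)f_+(t)|t-s|^{-2H}ds\,dt$. Then
$$
\langle f_-,f_+\rangle_{\mc H}=-AN,\qquad\langle\Psi f_-,\Psi f_+\rangle_{L_2(\II_0)}=\frac{\lambda^2N}{2H(2H+1)}.
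$$
Take $\lambda^2=2H(2H+1)A$. For the new scalar product, $\mc H$ is then the orthogonal sum of the closures of $C_c^\infty(-\infty,0)$ and $C_c^\infty(0,\infty)$. So the increments of $B$ on the two half-lines are conditionally independent given $\Xi_0$.

An interval outside $\II_0$ lies in one of the half-lines, and the corresponding parts of $\gamma$, as well as the two halves of $\tilde W$, are independent of everything else. This proves the first claim. Further, the $X_k$ with $k\le0$ are functions of the past, so that conditioning on $X_0$ preserves the independence. The $X_k$ with $k>0$ are functions of $X_0$ and the future. This proves the second claim.
\end{proof}

The cuts $C_0,C_n$ carry information on the noise in $[0,n]$ at all scales. Condition 4 holds because at large scales the noise can be recovered from the sample. Put
$$
\hat B_t=(\Gamma\sigma)^{-1}\int_0^t\big(X_{\lfloor s\rfloor}-\E X_0\big)ds,\qquad Y=B-\hat B.
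$$
Fix $G$ with $\max(1/2,2H-1)<G<H$. By the last statement of Lemma \ref{l3}(ii) for $|t-s|\ge1$, and trivially for $|t-s|\le1$,
\be\label{Y}
\|Y_t-Y_s\|_2\le C|t-s|^G.
\ee

We use the prediction formula of Gripenberg and Norros \cite{GN}. The conditional mean of the increments of $B$, given its increments on $[1,n-1]$, is given by the path $\mc PB$, defined as follows. For a path $y$ on $[1,n-1]$, $\mc Py$ is the continuous extension of $y$ to $\R$ whose derivative at the point $1-z$, $z>0$, equals
$$
\int_0^Tk_z(t)\,dy_{1+t},\qquad k_z(t)=\frac{\sin\pi\alpha}{\pi}\,\frac{(z(z+T))^\alpha}{(t(T-t))^\alpha(z+t)},\qquad T=n-2.
$$
The symmetric formula holds to the right of $n-1$. The integral is defined pathwise, by integration by parts on each half of $[0,T]$. Put $O=\II_0\cup\II_n$.

\begin{lem}\label{l8}
Let $\max(1/2,2H-1)<G'<H$, and let $y$ be a continuous process on $[1,n-1]$ such that $\|y_t-y_s\|_2\le M|t-s|^{G'}$ whenever $s\in\{1,n-1\}$. Then $\E\|\Psi\mc Py\|^2_{L_2(O)}\le CM^2$, where $C$ does not depend on $n$.
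\end{lem}

\begin{proof}
We have $|k_z'(t)|\le Ck_z(t)/(t\wedge(T-t))$. By integration by parts and Minkowski's inequality, the $L_2$-norm of the derivative of $\mc Py$ at $1-z$ is at most
$$
CM\int_0^Tk_z(t)\big(t\wedge(T-t)\big)^{G'-1}dt.
$$
Note that $0<G'-\alpha<1$ and $G'>2\alpha$. For $z\le T$, the two halves of this integral are bounded by $Cz^\alpha\int_0^\infty t^{G'-1-\alpha}(z+t)^{-1}dt$ and $Cz^\alpha T^{G'-1-\alpha}$. For $z>T$, the whole integral is bounded by $Cz^{2\alpha-1}T^{G'-2\alpha}$. Each of these three bounds is at most $Cz^{G'-1}$. The same estimate holds to the right of $n-1$. Integrating, we get
$$
\|\mc Py(t)-\mc Py(0)\|_2\le CM\big(|t|\wedge|t|^{G'}\big),\qquad t\in\R.
$$
Therefore $\E\|\Psi\mc Py\|^2_{L_2(\II_0)}\le CM^2\int_0^\infty r^{-2H-1}(r^2\wedge r^{2G'})dr$, and the integral is finite because $G'<H<1$. The set $\II_n$ is treated symmetrically.
\end{proof}

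On $[1,n-1]$ write $Y=Y'+Y''$, where $Y''$ has the increments of $Y$ on $[L,n-L]$ and is constant on each side of this interval. Let $\chi,\chi',\chi''\in L_2(O)$ be the images of $Y,Y',Y''$ under $\Psi\mc P$. By \eqref{Y}, Lemma \ref{l8} applies to $Y$ with $G'=G$ and $M=C$. It applies to $Y''$ with any $G'\in(G,H)$ and $M=C(L-1)^{G-G'}$. Hence
\be\label{chi}
\|\chi\|\text{ is tight},\qquad\|\chi''\|\to0\text{ in probability}.
\ee

\begin{lem}\label{l9}
Condition 4 holds, with $\mc B_n$ generated by $X_0,X_1,X_n$, the noise $\tilde W$, and the increments of $B$ on $[1,n-1]$.
\end{lem}

\begin{proof}
Clearly $\mc X_n\subset\mc B_n$, and 4(b) follows from Lemma \ref{l6}. We change the measure twice.

\emph{Step 1: making $X_0,X_1,X_n$ independent of the rest.} Take $t_0$ with $e(t_0)>0$, and put
$$
\upsilon_k=(B_{k+t_0}-B_k)/e(t_0),\qquad B^\bullet_k(t)=B_{k+t}-B_k-\upsilon_ke(t),\quad t\in[0,1].
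$$
Let $\mc A$ be generated by $\Xi$, $\tilde W$ and all the $B^\bullet_k$. By Lemma \ref{l7} the cells are independent given $\Xi$. So, given $\mc A$, the $\upsilon_k$ are independent Gaussian vectors, and the conditional law of $\upsilon_k$ depends only on $(\Xi_k,\Xi_{k+1},B_k^\bullet)$.

This law is non-degenerate. Indeed, $\Psi e$ is square integrable on $\bigcup_k\II_k$, since an interval which contains an integer and has an end in the support of $e$ cannot be short. So $(e,-\Psi e)$ is a Cameron--Martin shift for any component of $(B,\gamma)$. It changes $\upsilon_0$ and leaves the generators of $\mc A$ fixed, which is impossible if the conditional variance vanishes.

We have $X_{k+1}=\Phi(X_k,\sigma B_k^\bullet,\upsilon_k)$. By Lemma \ref{l4}, $X_{k+1}$ has a positive conditional density $\pi_k$ given $\mc A$ and $\upsilon_j$, $j<k$. The variables $r_k=\varphi(X_{k+1})/\pi_k(X_{k+1})$ are positive, identically distributed, $\mc F_{k,k+1}$-measurable, and have conditional mean one. Put
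$$
\P_n'=r_{-1}r_0r_{n-1}\P.
$$
The density is $\mc W_n$-measurable and its reciprocal is tight. It is also uniformly integrable: its integral over $\{r_{-1}r_0>M\}$ does not depend on $n$, and outside this set it is at most $Mr_{n-1}$. Thus $\P_n'$ and $\P$ are mutually contiguous, and \eqref{chi} holds under $\P'_n$.

Under $\P_n'$, the family $(\mc A,\upsilon_1,\dots,\upsilon_{n-2})$ has the same law as under $\P$, and is independent of $(X_0,X_1,X_n)$. This family determines $\Xi$, $\tilde W$ and the increments of $B$ on $[1,n-1]$.

\emph{Step 2: replacing $B$ by $\hat B$ in the extreme cuts.} On $O$ consider the field
$$
\zeta=\Xi-\Psi\mc PB=\gamma+\Psi(B-\mc PB).
$$
Under $\P$ it is centered Gaussian, has a bounded covariance operator $\Sigma\ge\mathrm{Id}$ on $L_2(O)$, and is independent of $\tilde W$ and the increments of $B$ on $[1,n-1]$. By Step 1, under $\P_n'$ it has the same law and is independent of $\mc B_n$. The elements $\chi,\chi',\chi''$ are $\mc B_n$-measurable, so $\zeta$ can be evaluated at their images under $\Sigma^{-1}$, by expansion in a fixed basis. Put
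$$
\Q_n=\exp\Big(-\zeta(\Sigma^{-1}\chi)-\tfrac12\langle\Sigma^{-1}\chi,\chi\rangle\Big)\P_n'.
$$
Given $\mc B_n$, the variable $\zeta(\Sigma^{-1}\chi)$ is normal with the variance $\langle\Sigma^{-1}\chi,\chi\rangle\le\|\chi\|^2$. By \eqref{chi} and \eqref{cont}, $\Q_n$ is mutually contiguous with $\P_n'$, hence with $\P$.

By the Cameron--Martin theorem, $\zeta+\chi$ is independent of $\mc B_n$ under $\Q_n$. On $O$ we have $\Xi=\Psi\mc P\hat B+(\zeta+\chi)$, and the first summand is $\mc X_n$-measurable. This proves 4(c).

Finally,
$$
\zeta(\Sigma^{-1}\chi)=(\zeta+\chi'')(\Sigma^{-1}\chi')-\langle\chi'',\Sigma^{-1}\chi'\rangle+\zeta(\Sigma^{-1}\chi'').
$$
The last two terms tend to zero in probability by \eqref{chi}, and so does $\langle\Sigma^{-1}\chi,\chi\rangle-\langle\Sigma^{-1}\chi',\chi'\rangle$. The increments of $Y'$ and of $B-Y''$ on $[1,n-1]$ are $\mc W_n$-measurable. Hence so are $\chi'$ and $\zeta+\chi''=\Xi-\Psi\mc P(B-Y'')$. Thus the exponent in $d\Q_n/d\P'_n$ is tight and asymptotically $\mc W_n$-measurable, which proves 4(a).
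\end{proof}

All the conditions of Theorem \ref{t1} are now verified for every $H\in(0,1)$, and Theorem \ref{t2} follows. \qed

\section{Proofs of Theorem \ref{t3} and Proposition \ref{p1}}\label{s5}

For Theorem \ref{t3} we again take $h=1$. We follow the scheme of Ibragimov and Has'minskii \cite[Section I.5]{IH}, with polynomial tail bounds in the spirit of \cite{Yoshida}. The main point is to separate parameters at distances of order $n^{-1/2}$ in spite of the long memory. We use statistics whose chaos components of low orders cancel at frequency zero; compare the Hermite rank condition in \cite{BM}.

\begin{lem}\label{l10}
If $H_{\theta_0}\ge1/2$ and \textbf{B} holds, then the functionals $F\mapsto\prt_{\theta_i}m_F(\theta_0,0)$, $i\le p$, and $F\mapsto\prt^\nu_am_F(\theta_0,0)$, $|\nu|\ge1$, are linearly independent on $\mc T_1$.
\end{lem}

\begin{proof}
Suppose that $\prt_vm_F+P(\prt_a)m_F=0$ on $\mc T_1$, where $P$ is a polynomial of degree $q\ge2$ without a constant term. Let $G=\Gamma^{-1}(X_0-\E X_0)$, so that $m_G(\theta_0,a)=a+O(|a|^2)$. Take $F=\prod_{i=1}^qG^{j_i}\circ\tau^{ik}$, a product of shifted components of $G$, and let $k\to\infty$. By Leibniz's rule and mixing of all orders, the derivatives of $m_F$ at $(\theta_0,0)$ converge to those of $\prod_im_{G^{j_i}}$. For this product $\prt_v$ gives zero, while $P(\prt_a)$ gives a positive multiple of the coefficient of $a_{j_1}\cdots a_{j_q}$ in $P$. So all the leading coefficients vanish, which is a contradiction. Hence in any linear relation $\deg P\le1$. Then $v=0$ by \textbf{B}, and $P=0$ since $\Gamma$ is invertible.
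\end{proof}

Put $K_n=\sqrt n(K-\theta_0)$. Below, expectations involving $Z_n$ are taken under $\P_{x,n}^{\theta_0}$.

\begin{lem}\label{l11}
For every $N$, we have $\E Z_n^{1/2}(u)\le C_N|u|^{-N}$ for all $n$ and all non-zero $u\in K_n$.
\end{lem}

\begin{proof}
Let $\theta=\theta_0+u/\sqrt n$ and $\varrho=|\theta-\theta_0|$. By the Cauchy inequality, it suffices to find a test between $\theta_0$ and $\theta$ whose two errors are $O(|u|^{-N})$ for every $N$. Since $|u|\le C\sqrt n$, errors which decay faster than any power of $n$ are admissible. Starting the solution at $x$ changes $S_n(F)$ by $O(1)$ in every $L_q$, so Lemma \ref{l3} applies to the sample mean $\bar F_n$ of the shifts of any $F\in\mc T_1$.

Put $Q=1$ if $H_{\theta_0}<1/2$, and otherwise choose $Q$ with $Q(2-2H_{\theta_0})>1$. By \textbf{B} in the first case, and by Lemma \ref{l10} in the second one, there is a vector $F$ with entries in $\mc T_1$ for which the vectors $\prt_{\theta_i}m_F$ and $\prt_a^\nu m_F$, $1\le|\nu|<Q$, form a basis at $(\theta_0,0)$. Write $m(\theta)=m_F(\theta,0)$. For $\theta$ near $\theta_0$ the equations
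$$
A(\theta)\prt_\theta m(\theta_0)=\mathrm{Id},\qquad A(\theta)\prt_a^\nu m_F(\theta,0)=0,\quad1\le|\nu|<Q,
$$
define a Lipschitz matrix function $A$. Moreover, $|A(\theta_0)(m(\theta)-m(\theta_0))|\ge\varrho/2$ for small $\varrho$; this proves the claim about small boxes in Theorem \ref{t3}. By Lemma \ref{l3}, under the parameter $\vartheta$ and uniformly for $\vartheta$ near $\theta_0$,
$$
\|A(\vartheta)(\bar F_n-m(\vartheta))\|_q\le C_qn^{-1/2},\qquad\|\bar F_n-m(\vartheta)\|_q\le C_qn^{-c},
$$
with $c>0$ independent of $q$. For $\vartheta\in\{\theta_0,\theta\}$ consider the events
$$
\big\{|A(\vartheta)(\bar F_n-m(\vartheta))|\le\varrho/8,\ \ |\bar F_n-m(\vartheta)|\le\eps\big\}.
$$
Each of them fails, under its own parameter, with probability $O(|u|^{-N})$. They are disjoint for a small fixed $\eps$, because
\begin{multline*}
A(\theta_0)(m(\theta)-m(\theta_0))=A(\theta_0)(\bar F_n-m(\theta_0))-A(\theta)(\bar F_n-m(\theta))\\+(A(\theta)-A(\theta_0))(\bar F_n-m(\theta)).
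\end{multline*}
This gives the test for $\theta$ in a neighbourhood of $\theta_0$.

For any other $\theta'\in K$ there is $F\in\mc T_1$ with $m_F(\theta',0)\ne m_F(\theta_0,0)$. By Lemma \ref{l3} with $Q=1$, the statistic $\bar F_n$ separates $\theta_0$ from a neighbourhood of $\theta'$, with errors decaying faster than any power of $n$. Compactness of $K$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{t2}, $\E Z_n^{1/2}(u)\to e^{-\langle\mc Iu,u\rangle/8}$. Together with Lemma \ref{l11}, this shows that $\mc I$ is positive definite.

The density of the sample is the mean, over $W^\circ$, of a product of the bounded densities $p_\theta$. It is therefore positive and continuous in $\theta$, and the MLE exists. Fix $q>p\vee2$. The variable $Z_n^{1/q}(u)$ is the conditional $L_q$-norm of $\Lambda_n^{1/q}(u)$ given the sample. Hence, for $u,u'\in K_n$,
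\be\label{lip}
\|Z_n^{1/q}(u)-Z_n^{1/q}(u')\|_q\le\|\Lambda_n^{1/q}(u)-\Lambda_n^{1/q}(u')\|_q\le C|u-u'|.
\ee
For the last bound, differentiate along the segment. The $L_q$-norm of $q\nabla\Lambda_n^{1/q}$ equals the $L_q$-norm of the complete score divided by $\sqrt n$, under the current value of the parameter. This norm is bounded by \eqref{sbound} and Burkholder's inequality.

Take a unit cube at a distance $r\ge1$ from the origin, and divide its intersection with $K_n$ into $O(\eps^{-p})$ boxes with sides at most $\eps$. By \eqref{lip} and Kolmogorov's criterion, the oscillation of $Z_n^{1/q}$ on each box has $q$-th moment at most $C\eps^q$. Applying Lemma \ref{l11} at one point of each box, we see that $Z_n$ reaches the level $1$ on the cube with probability at most $C\eps^{-p}(r^{-N}+\eps^q)$. Take $\eps=r^{-N/q}$ and sum over the cubes. Since $Z_n(0)=1$ and $N$ is arbitrary, all the moments of $\hat u_n=\sqrt n(\hat\theta_n-\theta_0)$ are bounded.

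By \eqref{lip}, the fields $Z_n$ are tight in the space of continuous functions on any ball. So the expansion \eqref{lan} holds uniformly on balls. The approximating quadratic function has a fixed negative definite Hessian and is maximal at $\mc I^{-1}\Delta_n$. As $\hat u_n$ and $\Delta_n$ are tight, we get $\hat u_n-\mc I^{-1}\Delta_n\to0$ in probability. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Here time is not rescaled. Suppose that \textbf{B} fails for some steps $h_j\to0$. Normalize the corresponding pairs $(v_j,a_j)$ and pass to a limit $(v,a)\ne0$; note that $a=0$ if $H<1/2$. The left hand side of \eqref{flat} is linear in $(v,a)$ and continuous in the times $t_i$. Hence \eqref{flat} holds for this pair and all $F\in\mc T$.

Denote by $\prt$ the pathwise derivative in the direction $(v,a)$, so that $\E\,\prt F=0$ on $\mc T$. By Riemann sum approximation, this identity extends to the integral functionals used below. Put $\beta=\prt_vb+a$, and consider the path functional
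$$
N_t=X_t-X_0-\int_0^tb_{\theta_0}(X_s)ds.
$$
At $(\theta_0,0)$ we have $N_t=\sigma B_t$ and $\prt N_t=\int_0^t\beta(X_s)ds+\prt(\sigma B^H_t)$. The choice $F=N_t$ gives $\E\beta(X_0)=0$. The choice $F=N_tN_t^\top$ gives $\prt_v(\sigma^2t^{2H})=O(t^{1+H})$ as $t\downarrow0$, that is,
$$
\prt_v(\sigma^2)+2\sigma^2\,\prt_vH\,\log t\to0.
$$
Therefore $\prt_vH=0$ and $\prt_v\sigma=0$. In particular, $\prt X_0$ is a function of the increments of $B$ before time $0$.

Let $\phi\in C_c^\infty(0,\infty)$ and define $f$ by $\hat f(\omega)=|\omega|^{2H+1}\hat\phi(\omega)$. Then $f=O(t^{-2})$ and $f'=O(|t|^{-3})$. The covariance of $\int f\,dB$ and $B_t$ is a multiple of $\phi'(t)$, so this integral is independent of the increments before time $0$. Take $F=\langle\beta(X_0),\int f\,dN\rangle$. In $\E\,\prt F$ the term containing $\prt X_0$ vanishes by independence, and we obtain
$$
\int f(t)\,\E\langle\beta(X_0),\beta(X_t)\rangle\,dt=0.
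$$
Let $\mu$ be the finite symmetric spectral measure of the covariance function in this integral. We have shown that the Fourier transform of $|\omega|^{2H+1}\mu(d\omega)$ vanishes on one open half-line, hence by symmetry on both. So $|\omega|^{2H+1}\mu(d\omega)=P(\omega)d\omega$ for an even polynomial $P$. Finiteness of $\mu$ at infinity forces $P$ to be constant, and finiteness near zero forces $P=0$. By ergodicity, $\mu(\{0\})=|\E\beta(X_0)|^2=0$. Thus $\beta(X_0)=0$ a.s.

By Lemma \ref{l4}, $X_0$ has a positive density, so $\prt_vb\equiv-a$. The hypothesis of the proposition now gives $v=0$, and then $a=0$. This contradicts $(v,a)\ne0$.
\end{proof}

\end{document}
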